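\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bG}{{\bf G}}

\begin{document}
\title{The Cost of Limited Bandwidth in\\ Over-the-Air Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $N$ sensors report to a fusion center over a Gaussian multiple
access channel, analog transmission estimates a $d$-dimensional mean
with the centralized error of order $1/N$, provided the number $s$ of
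channel uses is at least $d$. If $s<d$, linear schemes are not even
consistent and the error of digital schemes decays only logarithmically.
We determine the optimal rate for every fixed $d$ and $s$. With power
$P\geq1$ per sensor, the minimax risk is
\[
\max\big\{N^{-1},\ (NP)^{-s/\max\{d,\,2(d-s)\}}\big\}
\]
up to logarithmic factors. It is attained by superposing sparse counts,
sent along generic directions, on an analog signal. The converse covers
all sensor mappings and all estimators. At fixed power, the exponent
given by the cut-set bound can be too large by a factor approaching four.

We also consider secure aggregation, where the server learns only the sum
of the messages in an abelian group of order $q$. The best possible risk
is $\max\{N^{-1},q^{-1/d}\}$ up to logarithmic factors, so aggregation
needs twice as many bits as a description of the estimate.
\end{abstract}

\section{Introduction}
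A wireless channel adds the signals sent over it, and many estimators are
sums over the data. Schemes that exploit this match have been studied for
two decades. They include uncoded forwarding of the observations
\cite{gv,gastpar}, its optimized linear versions \cite{xiao}, type-based
access, in which the channel forms a histogram \cite{mergen}, and lattice
codes for computing sums \cite{nazer,goldenbaum}. For Gaussian sensor
networks, Gastpar and Vetterli \cite{gv} showed that uncoded transmission
has distortion of order $1/N$, while separate source and channel coding
gives only $1/\log N$. The work closest to ours is that of Lee, Barnes
and \"Ozg\"ur \cite{lee}, who formulated the minimax problem and gave
analog schemes that are optimal within a logarithmic factor.

The analog schemes in \cite{gv,xiao,lee} reach the order $1/N$ by giving
each unknown its own channel dimension. Often there are more unknowns
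than that. We study the following two models.
\begin{enumerate}
\item Bandwidth-limited multiple access\\
The sensors have $s$ uses of a Gaussian channel to convey a parameter
with $d$ coordinates, and $d$ may exceed $s$.
\item Secure aggregation\\
Each client uploads a masked element of a finite group, and the server
recovers only the sum \cite{bonawitz,chen}. The upload cost is the
logarithm of the order of the group.
\end{enumerate}
For the first model with $d>s$ and fixed power, the known bounds are far
apart. Digital transmission gives $1/\log N$, the lower bounds of
\cite{lee} are of order at most $1/N$, and the cut-set bound is
$\max\{N^{-1},N^{-2s/d}\}$. To our knowledge it was not known which of
these, if any, is the right order. A good sensor mapping has two tasks.
\begin{enumerate}
\item Average out the noise: the contributions of many sensors to one
coordinate must add up in the channel.
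\item Keep the coordinates apart: several sums must be recoverable from
one received number.
\end{enumerate}
The two tasks compete, because a sum that can be peeled off exactly must
be recovered together with all of its observation noise. We show that no
nonlinear mapping escapes this cost.

\subsection{Results}
Our contributions are as follows.
\begin{enumerate}
\item We find the minimax risk over the Gaussian multiple access channel,
up to logarithmic factors, for all $d$, all $s$ and all $P\geq1$. At
fixed power it is $N^{-1}$ for $d\leq s$, $N^{-s/d}$ for $s\leq d\leq2s$,
and $N^{-s/(2(d-s))}$ for $d\geq2s$.
\item We give one scheme that attains the rate for every $d>s$. Its
ingredients are counts as in \cite{mergen} and the separation of integers
along generic real directions, as in real interference alignment
\cite{motahari}.
\item We prove a converse that is polynomially stronger than the cut-set
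bound. It builds on the Fourier method of Hal\'asz \cite{halasz}. The idea
that a concentrated sum has arithmetic structure comes from inverse
Littlewood--Offord theory \cite{nguyen}. The new step is to extract $d$
independent characters from an accurate estimator, using the
Borsuk--Ulam theorem, and to show that their integer combinations leave
little room for the spectrum of the received signal.
\item We find the minimax risk under secure aggregation, with a converse
valid in every finite abelian group.
\end{enumerate}

\subsection{Notation}
Vectors and matrices are in bold, $|\cdot|$ is the Euclidean norm, and
$\vol$ is Lebesgue measure. $F$ is the standard normal distribution
function. For real $a$, $[a]$ is the number in $(-\pi,\pi]$ congruent to
$a$ modulo $2\pi$. We put $\ell=\log N$. The positive constants $c,C$
depend only on $d$ and $s$, and $N$ is assumed large in terms of $d$ and
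$s$. We write $A\lesssim B$ if $A\leq\ell^{C}B$, and $A\approx B$ if also
$B\lesssim A$.

Section \ref{sec:main} describes the two models and states the theorems.
Section \ref{sec:compare} compares the optimal rate with the standard
schemes and bounds, and Section \ref{sec:conclusion} concludes. The
proofs are collected in the Appendix.

\section{Estimation over a multiple access channel with limited bandwidth}
\label{sec:main}
\subsection{System Model}
The unknown parameter is $\bth\in[-1,1]^d$. The $N$ sensors observe
independent vectors $\bv_i\sim\mathcal N(\bth,{\bf I}_d)$. Sensor $i$
transmits $\bx_i\in\R^s$, an arbitrary function of $\bv_i$ and of private
randomness, subject to $\E_{\bth}|\bx_i|^2\leq P$ for all $\bth$.
Different sensors may use different functions. The fusion center receives
\begin{equation}
\by=\sum_{i=1}^N\bx_i+{\bf n},\qquad
{\bf n}\sim\mathcal N({\bf 0},{\bf I}_s),
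\end{equation}
where ${\bf n}$ is independent of the sensors, and forms an estimate
$\hat\bth(\by)$. The minimax risk is
\begin{equation}
R(N,P)=\inf\ \sup_{\bth}\ \E_{\bth}|\hat\bth-\bth|^2,
\end{equation}
with the infimum over all sensor functions and estimators.

\subsection{Optimal Risk}
\begin{theorem}\label{thm:mac}
Fix $d,s\geq1$ and let $\kappa=\max\{d,\,2(d-s)\}$. Uniformly over
$P\geq1$,
\begin{equation}\label{eq:main}
R(N,P)\approx\max\big\{N^{-1},\ (NP)^{-s/\kappa}\big\}.
\end{equation}
If $d\geq2s$, then (\ref{eq:main}) holds for all $P\geq1/N$.
\end{theorem}
Appendices \ref{app:ach}--\ref{app:conv} contain the proof.

\subsubsection*{Remark}
A count of amplitudes explains the exponent for $d\geq2s$. To convey one
coordinate to accuracy $1/K$, let about $K^2$ sensors each add one bit.
The count ranges over $K^2$ values, of which a factor $K$ is signal and a
factor $K$ is noise. Only $s$ coordinates can be sent in analog form, with
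their noise hidden under the channel noise, at a cost of $K$ each. The
signal must therefore take $K^{2(d-s)}K^s$ distinguishable values. The
power constraint allows an amplitude of $K\sqrt{NP}$ in each of the $s$
dimensions. This gives $K^{2(d-s)}\leq(NP)^{s/2}$.

\subsection{Properties of the optimal risk}
The following cases are read off from (\ref{eq:main}).
\begin{enumerate}
\item Fixed power: the risk decays polynomially in $N$ for all $d$ and
$s$. A single channel use gives $N^{-1/(2(d-1))}$ for every $d\geq2$.
\item Growing power: for $d>s$, the centralized order $1/N$ is reached,
up to logarithmic factors, exactly when $NP\gtrsim N^{\kappa/s}$. For
$d=2s$ each sensor needs power of order $N$.
\item Growing bandwidth ratio: the reciprocal of the exponent of $NP$ is
$\kappa/s$. It grows by $1/s$ for each added coordinate up to $d=2s$, and
by $2/s$ afterwards.
\end{enumerate}

\subsection{Extension: Secure aggregation}
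Now let the messages $x_i$ lie in a finite abelian group $\mathbb G$ of
order $q$, and let the server observe $y=\sum_ix_i$ without noise. Masks
that sum to zero do not change $y$, so we may ignore them. Let
$R(N,\mathbb G)$ be the minimax risk.
\begin{theorem}\label{thm:group}
For fixed $d$ and every finite abelian group of order $q$,
\begin{equation}
R(N,\mathbb G)\gtrsim\max\big\{N^{-1},\ q^{-1/d}\big\}.
\end{equation}
The cyclic group $\Z_q$ attains this bound up to logarithmic factors.
\end{theorem}
This is proved in Appendix \ref{app:group}. A single encoder holding all
the data would have risk of order $N^{-1}+q^{-2/d}$ with $q$ messages. It
reaches the order $1/N$ with $\frac d2\log_2N$ bits, whereas each client
of an aggregation protocol must upload $d\log_2N-O(\log\log N)$ bits.

\section{How Much Does Nonlinear Processing Help?}\label{sec:compare}
We place (\ref{eq:main}) between the standard schemes and the standard
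lower bound. Throughout this section $d>s$.

\subsection{Benchmark Schemes}
\subsubsection{Linear forwarding}
If $\bx_i={\bf A}_i\bv_i$, the law of $\by$ depends on $\bth$ only through
$\sum_i{\bf A}_i\bth$. This map has a kernel, so the risk is bounded away
from zero at any power.
\subsubsection{Digital transmission}
Grant the sensors error-free bits at the sum capacity
$\frac s2\log_2(1+NP/s)$. With $b$ bits in total, the risk is at least of
order $1/b$ \cite{zhang}. Hence it is at least of order $1/\log(NP)$.
\subsubsection{Full cooperation}
If the sensors could pool their data, they could beamform with received
power $N^2P$. Comparing the capacity of that channel with the Shannon
lower bound for a uniform prior gives the cut-set bound
\begin{equation}\label{eq:cut}
R(N,P)\geq c\max\big\{N^{-1},\ (N^2P)^{-s/d}\big\}.
\end{equation}

\subsection{Asymptotic analysis}
At fixed power, both linear and digital transmission have exponent zero
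in $N$. The optimal exponent is $s/\kappa$, and (\ref{eq:cut}) allows
$\min\{1,2s/d\}$. For $s=1$ the values are
\[
\begin{array}{l|cccc}
d&2&3&4&5\\\hline
\mbox{optimal exponent}&1/2&1/4&1/6&1/8\\
\mbox{cut-set exponent}&1&2/3&1/2&2/5
\end{array}
\]
For $d\geq2s$ the ratio of the two is $4(d-s)/d$. It equals two at
$d=2s$ and tends to four as $d/s\to\infty$. Thus nonlinear processing
turns a logarithmic rate into a polynomial one, but separate sensors stay
polynomially far from cooperating ones for every $d>s$.

\section{Conclusion}\label{sec:conclusion}
We determined the minimax rate of over-the-air estimation when the
parameter has more coordinates than the channel, and the corresponding
rate under secure aggregation. In both models, the limit comes from the
observation noise that a decodable sum carries with it.

Our constants, including the powers of $\log N$, depend on $d$ and $s$.
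The results therefore do not cover dimensions that grow with $N$, nor the
Bayesian problem with unbounded block length. The range $s<d<2s$ with
vanishing power per sensor also remains open.

\appendix
If $P>N^{2d}$, the right side of (\ref{eq:main}) is $1/N$, as it already
is at $P=N^{2d}$. The lower bound $c/N$ holds even when all observations
are available, by the two-point method. We may therefore assume
$1/N\leq P\leq N^{2d}$, and it remains to prove the upper bound and the
lower bound $(NP)^{-s/\kappa}$. If $d\leq s$ and $P\geq1$, sending
$\bv_i/\sqrt{2d}$ gives risk $C/N$ and proves the theorem. So let $d>s$.

\subsection{Proof of the upper bound in Theorem \ref{thm:mac}}
\label{app:ach}
Let $t=\max\{s,d-s\}$. Then $1\leq d-t\leq s$ and $\kappa=d+t-s$. Put
\[
K=\min\big\{\sqrt N,\ \ell^{-C_1}(NP)^{s/(2\kappa)}\big\},\qquad
A=\frac{\sqrt{NP}}{2t\sqrt s\,K},
\]
with $C_1$ chosen below. We show that the risk is $\lesssim K^{-2}$. This
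is trivial if $K<1$, so assume $K\geq1$. For ${\bf a}\in\R^d$ write
${\bf a}^\circ=(a_{t+1},\dots,a_d,0,\dots,0)\in\R^s$.

For $j\leq t$, sensor $i$ forms the bit $b_{ij}=\chi_{ij}1\{v_{ij}>0\}$,
where the $\chi_{ij}$ are independent Bernoulli$(K^2/N)$ variables. It
sends
\[
\bx_i=\bG{\bf b}_i+(K/N)\,\bv_i^\circ,
\]
where $\bG$ is an $s\times t$ matrix with entries in $[-A,A]$. The first
term has power at most $stA^2\cdot tK^2/N=P/4$. Since $K^2\leq NP$, the
second has power at most $2dP/N\leq P/4$. So the power constraint holds.
The received vector is
\[
\by=\bG\bc+K\bth^\circ+{\bf e}.
\]
Here $c_j=\sum_ib_{ij}$ is binomial with mean $K^2F(\theta_j)$, and
${\bf e}$ is centered Gaussian with covariance at most $2{\bf I}$.

Call $(\bth',\bc')\in[-1,1]^d\times\Z^t$ consistent if
\[
|c'_j-K^2F(\theta'_j)|\leq K\ell^2\quad(j\leq t),\qquad
\|\by-\bG\bc'-K\bth'^\circ\|_\infty\leq\ell .
\]
The estimator outputs $\bth'$ from any consistent pair, or ${\bf 0}$ if
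there is none. By Bernstein's inequality the true pair is consistent with
probability at least $1-Ce^{-c\ell^2}$. In that case $\bk=\bc-\bc'$
satisfies
\begin{equation}\label{eq:box}
\|\bk\|_\infty\leq3K^2\ell^2,\qquad
\bG\bk\in[-4K\ell,4K\ell]^{d-t}\times[-2\ell,2\ell]^{s-d+t}.
\end{equation}
Draw the entries of $\bG$ independently and uniformly. For
$\bk\neq{\bf 0}$ the vector $\bG\bk$ has density at most
$(2A\|\bk\|_\infty)^{-s}$. Since $t\geq s$, the expected number of nonzero
integer solutions of (\ref{eq:box}) is
\[
\lesssim K^{d-t}A^{-s}\sum_{0<\|\bk\|_\infty\leq3K^2\ell^2}
\|\bk\|_\infty^{-s}
\lesssim K^{d-t}A^{-s}K^{2(t-s)}\lesssim K^{\kappa}(NP)^{-s/2}.
\]
This is less than one when $C_1$ is large. Fix a matrix with no nonzero
solution. Then $\bc'=\bc$ whenever the true pair is consistent. Hence
$|F(\theta_j)-F(\theta'_j)|\leq2\ell^2/K$ for $j\leq t$, and
$|\theta_j-\theta'_j|\leq2\ell/K$ for $j>t$. As $F'$ is bounded below on
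$[-1,1]$, the risk is $\lesssim K^{-2}$. \hfill$\blacksquare$

\subsection{The spectrum of a scheme}\label{app:spec}
Fix a scheme with maximal risk $R$. By convexity we may take the estimator
to be deterministic.

\subsubsection*{Localization}
Restrict to $\bth=\bu/\ell$ with $|\bu|\leq1$, and put
$\hat\bu=\ell\hat\bth$ and $\delta=4\ell\sqrt R$. Condition every
observation on $|\bv_i|\leq\ell$. This keeps the sensors independent and
changes their joint law by at most $e^{-c\ell^2}$ in total variation. From
now on $\Pr_\bu$ and $\E_\bu$ refer to the conditioned model. By
Chebyshev's inequality,
\begin{equation}\label{eq:success}
{\Pr}_\bu\{|\hat\bu-\bu|<\delta\}\geq7/8\qquad(|\bu|\leq1).
\end{equation}
We may assume $\delta\leq\ell^{-C_0}$ for a large constant $C_0$, since
otherwise $R\gtrsim1$ and there is nothing to prove.

The density of $\bv_i$ relative to its law at $\bu={\bf 0}$ is
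proportional to $\exp(\ip{\bu}{\bv_i}/\ell)$. So the laws $P_{i,\bu}$ of
$\bx_i$ satisfy
\begin{equation}\label{eq:ratio}
e^{-2|\bu-\bu'|}\leq dP_{i,\bu'}/dP_{i,\bu}\leq e^{2|\bu-\bu'|}.
\end{equation}
Let $\bx_i'$ be an independent copy of $\bx_i$ under $P_{i,{\bf 0}}$, and
let $p_{i,\bu}=dP_{i,\bu}/dP_{i,{\bf 0}}$. For integrable $g$,
\begin{equation}\label{eq:sym}
\E_\bu g(\bx_i)-\E_{\bf 0}g(\bx_i)
=\E_{\bf 0}\big[(g(\bx_i)-g(\bx_i'))\,p_{i,\bu}(\bx_i)\big].
\end{equation}
Write $\|\cdot\|_L$ for the Lipschitz constant of a function of $\bu$ on
the unit ball. By (\ref{eq:ratio}) and (\ref{eq:sym}),
\begin{equation}\label{eq:lip}
\|\E_\bu g(\bx_i)\|_L\leq C\,\E_{\bf 0}|g(\bx_i)-g(\bx_i')|.
\end{equation}
We also have $\E_{\bf 0}|\bx_i|^2\leq2P$ and $\E_\bu|\bx_i|^2\leq15P$. Put
$B^2=(15+s)NP$ and $\bmu(\bu)=\E_\bu\by$. Then $\bmu$ is continuous, and
\begin{equation}\label{eq:conc}
{\Pr}_\bu\{|\by-\bmu(\bu)|\leq2B\}\geq3/4 .
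\end{equation}

\subsubsection*{Spectrum and phases}
For $\bxi\in\R^s$ choose $a_i(\bxi)$ to minimize
$\E_{\bf 0}[\ip{\bxi}{\bx_i}-a]^2$ over $a$, and define
\[
w_i(\bxi)=[\ip{\bxi}{\bx_i}-a_i(\bxi)],\qquad
\psi(\bxi)=\sum_i\E_{\bf 0}w_i(\bxi)^2,\qquad
\Phi_{\bxi}(\bu)=\sum_i\E_\bu w_i(\bxi).
\]
We call $\Phi_{\bxi}$ the phase of $\bxi$. The spectrum of the scheme is
\[
\Xi=\{\bxi:\ |\bxi|\leq\ell,\ \psi(\bxi)\leq\ell^2\}.
\]
It contains the ball of radius $1/B$, so $\vol\Xi\geq N^{-C}$.

Suppose the $\bx_i$ are independent and each has density at least
$e^{-2}/2$ relative to $P_{i,{\bf 0}}$. For a suitable $a$,
\[
1-|\E e^{\mathrm i\ip{\bxi}{\bx_i}}|
=\E\big(1-\cos(\ip{\bxi}{\bx_i}-a)\big)\geq c\,\E_{\bf 0}w_i(\bxi)^2 .
\]
Therefore the characteristic function $\varphi$ of $\by$ obeys
\begin{equation}\label{eq:tail}
|\varphi(\bxi)|\leq e^{-c\psi(\bxi)-|\bxi|^2/2},\qquad
\int_{\R^s\setminus\Xi}|\varphi|\leq Ce^{-c\ell^2}.
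\end{equation}

\begin{lemma}\label{lem:pack}
Let $\bu_1,\dots,\bu_M$ be points of the unit ball at mutual distance at
least $2\delta$. If $\Pr_{\bu_m}\{\by\in D\}\geq3/4$ for every $m$, then
$M\leq2\vol D\,\vol\Xi$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:tail}) and Fourier inversion, the density of $\by$ is at most
$\vol\Xi$ for every $\bu$. The sets
$\{\by\in D:|\hat\bu(\by)-\bu_m|<\delta\}$ are disjoint. By
(\ref{eq:success}) the $m$th has probability at least $1/2$ under $\bu_m$,
so its volume is at least $1/(2\vol\Xi)$.
\end{IEEEproof}

The next lemma says that parameters can be told apart only through the
phases of the spectrum. Its proof uses Markov's inequality for
polynomials in the manner of \cite{nisan}: a polynomial of degree $n$
bounded by $1$ on $[-T,T]$ has derivative at most $n^2/T$ there.

\begin{lemma}\label{lem:tv}
The total variation distance between the laws of $\by$ under $\bu$ and
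$\bu'$ is $\lesssim\varepsilon$, where
\[
\varepsilon=N^{-1}+|\bu-\bu'|
+\sup_{\bxi\in\Xi}|\Phi_{\bxi}(\bu')-\Phi_{\bxi}(\bu)|.
\]
\end{lemma}
\begin{IEEEproof}
We may assume $\varepsilon\leq1/24$. Let $h_i=dP_{i,\bu'}/dP_{i,\bu}-1$,
so that $|h_i|\leq3\varepsilon$. Put $T=1/(6\varepsilon)\geq4$. For complex
$|\tau|\leq T$ define
\[
\varphi_\tau(\bxi)=e^{-|\bxi|^2/2}\prod_i
\E_\bu\big[(1+\tau h_i)e^{\mathrm i\ip{\bxi}{\bx_i}}\big].
\]
Fix a Borel set $D$ inside the ball of radius $2NB$ about the origin. The
complement of this ball has probability at most $1/N$ under $\bu$ and
$\bu'$. Consider the polynomial
\[
g(\tau)=(2\pi)^{-s}\int_D\int_\Xi e^{-\mathrm i\ip{\bxi}{\by}}
\varphi_\tau(\bxi)\,d\bxi\,d\by .
\]
For real $\tau$, each $(1+\tau h_i)P_{i,\bu}$ is a probability measure to
which (\ref{eq:tail}) applies. As $\vol D\leq N^C$, the value $g(\tau)$ is
within $1/N$ of the probability of $D$ under these inputs. The cases
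$\tau=0$ and $\tau=1$ correspond to $\bu$ and $\bu'$.

For complex $\tau$ and $\bxi\in\Xi$, the $i$th factor of
$\varphi_\tau(\bxi)$ has modulus $|1+z_i|$, where
$z_i=\E_\bu[(1+\tau h_i)(e^{\mathrm iw_i(\bxi)}-1)]$. Since
$e^{\mathrm iw}-1=\mathrm iw+O(w^2)$ and $|1+\tau h_i|\leq3/2$,
\[
\sum_iz_i=\mathrm i\Phi_{\bxi}(\bu)
+\mathrm i\tau\big(\Phi_{\bxi}(\bu')-\Phi_{\bxi}(\bu)\big)+O(\ell^2),
\qquad \sum_i|z_i|^2=O(\ell^2).
\]
The first term on the right is purely imaginary, and the second has
modulus at most $T\varepsilon\leq1$. From
$|1+z|\leq\exp(\operatorname{Re}z+|z|^2/2)$ we obtain
$|g(\tau)|\leq e^{C\ell^2}$ on the disc $|\tau|\leq T$.

By Cauchy's estimates, a Taylor polynomial of $g$ of degree $n=O(\ell^2)$
is within $1/N$ of $g$ on $|\tau|\leq T/2$. It is bounded by $3$ on
$[-T/2,T/2]$. Markov's inequality gives
$|g(1)-g(0)|\leq6n^2/T+2/N\lesssim\varepsilon$, uniformly in $D$.
\end{IEEEproof}

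\begin{lemma}\label{lem:small}
$\vol\Xi\lesssim\delta^{d-s}$.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: $d$ independent phases.}
We work with Lipschitz functions modulo constants, normed by
$\|\cdot\|_L$. By (\ref{eq:lip}) the phases form a bounded set. Suppose
$\bxi_1,\dots,\bxi_{j-1}\in\Xi$ have been chosen, where $j\leq d$, and let
$\Phi_1,\dots,\Phi_{j-1}$ be their phases. Let $\lambda_j$ be the supremum
over $\bxi\in\Xi$ of the distance from $\Phi_{\bxi}$ to the span of
$\Phi_1,\dots,\Phi_{j-1}$.

By the Borsuk--Ulam theorem, a continuous map from a sphere in $\R^d$ to
$\R^{d-1}$ takes equal values at two antipodal points. So there is $\bu$
with $|\bu|=\delta$ and $\Phi_m(\bu)=\Phi_m(-\bu)$ for all $m<j$. Then
\[
|\Phi_{\bxi}(\bu)-\Phi_{\bxi}(-\bu)|\leq2\delta\lambda_j
\qquad(\bxi\in\Xi).
\]
By (\ref{eq:success}) the laws of $\by$ under $\pm\bu$ are at distance at
least $3/4$. Lemma \ref{lem:tv} gives
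$1\lesssim N^{-1}+\delta+\delta\lambda_j$, and hence
$\lambda_j\gtrsim1/\delta$.

Choose $\bxi_j\in\Xi$ whose phase $\Phi_j$ is at distance at least
$\lambda_j/2$ from the span. By the Hahn--Banach theorem there is a linear
functional $f_j$ that vanishes on the span, with $f_j(\Phi_j)=1$ and norm
at most $2/\lambda_j$. Thus
\begin{equation}\label{eq:dual}
\|f_j\|\lesssim\delta,\qquad |f_j(\Phi_{\bxi})|\leq2\quad(\bxi\in\Xi).
\end{equation}
The matrix $(f_j(\Phi_m))_{j,m\leq d}$ is triangular, with unit diagonal
and entries bounded by $2$. Its inverse is therefore bounded by $C$.

\emph{Step 2: integer relations are very short or very long.}
Suppose $\bxi+\sum_jk_j\bxi_j=\bxi'$ with $\bxi,\bxi'\in\Xi$ and
$\bk\in\Z^d$. Then
\[
g_i(\bx_i)=w_i(\bxi)-w_i(\bxi')+\sum_jk_jw_i(\bxi_j)
\]
is constant modulo $2\pi$. Consequently
$|g_i(\bx_i)-g_i(\bx_i')|\leq(g_i(\bx_i)-g_i(\bx_i'))^2$. By
(\ref{eq:lip}) and Minkowski's inequality,
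\[
\Big\|\Phi_{\bxi}-\Phi_{\bxi'}+\sum_jk_j\Phi_j\Big\|_L
\leq C\sum_i\E_{\bf 0}g_i^2\leq C\ell^2(2+\|\bk\|_1)^2 .
\]
Apply $f_1,\dots,f_d$, use (\ref{eq:dual}), and invert the triangular
matrix. This gives, for some constant $C_2$,
\[
\|\bk\|_\infty\leq\ell^{C_2}\big(1+\delta\|\bk\|_\infty^2\big).
\]
Let $Q=\lfloor1/(2\ell^{C_2}\delta)\rfloor\gtrsim1/\delta$. If
$\|\bk\|_\infty\leq Q$, it follows that $\|\bk\|_\infty\leq2\ell^{C_2}$.

\emph{Step 3: packing.}
Consider the $Q^d$ translates $\Xi+\sum_jk_j\bxi_j$ with
$\bk\in\{1,\dots,Q\}^d$. By Step 2, each point lies in $\lesssim1$ of
them. They all lie in the ball of radius $(dQ+1)\ell$ in $\R^s$. Hence
$Q^d\vol\Xi\lesssim Q^s$.
\end{IEEEproof}

\subsection{Proof of the lower bound in Theorem \ref{thm:mac}}
\label{app:conv}
Since $\delta^2\approx R$ and $B^2\approx NP$, it suffices to show
\begin{equation}\label{eq:two}
\delta^{-2(d-s)}\lesssim B^s\quad(P\geq1/N),\qquad\qquad
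\delta^{-d}\lesssim B^s\quad(P\geq1).
\end{equation}

\subsubsection*{The first inequality}
We use Gromov's waist theorem \cite{gromov}. Let $\gamma_d$ be the standard
Gaussian measure on $\R^d$. For every continuous $f:\R^d\to\R^s$ there is
$\by_0$ such that, for all $r>0$, the $r$-neighborhood of $f^{-1}(\by_0)$
has $\gamma_d$-measure at least $\gamma_s\{|{\bf z}|\leq r\}$.

As in \cite{klartag}, we transfer this to a cube. The map
$\sigma({\bf z})=(F(z_1),\dots,F(z_d))/\sqrt d$ is $1$-Lipschitz, and it
sends $\gamma_d$ to the uniform measure on a cube inside the unit ball.
Apply the theorem to $f=\bmu\circ\sigma$. We obtain a level set
$\{\bmu=\by_0\}$ whose $\delta$-neighborhood has volume at least
$c\delta^s$. A maximal $2\delta$-separated subset of this level set has at
least $c\delta^{s-d}$ points.

By (\ref{eq:conc}), Lemma \ref{lem:pack} applies to these points, with $D$
the ball of radius $2B$ about $\by_0$. Together with Lemma
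\ref{lem:small} it gives
\[
\delta^{s-d}\lesssim B^s\vol\Xi\lesssim B^s\delta^{d-s}.
\]

\subsubsection*{The second inequality}
Here we use the whole parameter ball, and need to trade the range of
$\bmu$ against the volume of $\Xi$. Given a finite measure $\nu$ and an
integrable $\R^s$-valued function $\bx$ on its space, let $Z$ be the
convex set with support function
$\bxi\mapsto\int|\ip{\bxi}{\bx}|\,d\nu$. Let $V(\bx)$ be the
$(s-1)$-dimensional volume of the projection of $Z$ onto $\bx^\perp$.
Linearity of mixed volumes \cite{schneider} gives the standard formula
\begin{equation}\label{eq:zonoid}
\vol Z=\frac2s\int|\bx|\,V(\bx)\,d\nu .
\end{equation}

\begin{lemma}\label{lem:zonoid}
Let $H\geq3$ and $L\geq\log H$. Suppose that $\nu$ has mass at most $H^2$
and $\int|\bx|^2d\nu\leq H^2$. For a measurable real function $b$, let
\[
S=\Big\{\bxi\in\R^s:\ |\bxi|\leq L,\
\int[\ip{\bxi}{\bx}+b]^2\,d\nu\leq L^2\Big\}.
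\]
Then $\vol S\,\vol Z\leq C_sL^{4s}H^s$.
\end{lemma}
\begin{IEEEproof}
We use induction on $s$, the case $s=0$ being trivial. Put
$J=C_{s-1}L^{4(s-1)}H^{s-1}$, and fix a nonzero value $\bx$. A slice of
$S$ parallel to $\bx^\perp$ is contained in a set of the same form for the
projected vectors, with a new function $b$. So each slice $S'$ satisfies
\begin{equation}\label{eq:slice}
\vol_{s-1}(S')\,V(\bx)\leq J .
\end{equation}
Thus $W(\bx)=V(\bx)\vol S$ is at most $2LJ$. By (\ref{eq:zonoid}) it
suffices to prove $\int|\bx|W\,d\nu\leq CL^4HJ$.

The region where $|\bx|\leq1/H$ or $|\bx|\geq H$ has
$\int|\bx|\,d\nu\leq2H$, so it contributes at most $4LHJ$. The region
where $W\leq J/H$ contributes at most $HJ$, since
$\int|\bx|\,d\nu\leq H^2$. Split the rest into $O(L^2)$ classes on which
$h\leq|\bx|\leq2h$ and $w\leq W\leq2w$.

Take a class of mass $m>0$, and put $\eta=L\sqrt{2/m}$. For each
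$\bxi\in S$, at least half of the class satisfies
$|[\ip{\bxi}{\bx}+b]|\leq\eta$. By Fubini's theorem, some member of the
class satisfies this inequality for at least half of the volume of $S$.
The inequality confines the coordinate of $\bxi$ along that $\bx$ to a
subset of $[-L,L]$ of length at most $C\eta(L+1/h)$. Hence
(\ref{eq:slice}) gives
\[
w\leq CL^2m^{-1/2}(1+1/h)J .
\]
The class contributes at most $4mhw\leq CL^2\sqrt m\,(h+1)J$. This is at
most $CL^2HJ$, because $m\leq H^2$ and $mh^2\leq H^2$.
\end{IEEEproof}

Let $\nu$ be the sum of the laws of the $\bx_i-\bx_i'$ at $\bu={\bf 0}$
and of unit masses at $B$ times each coordinate vector. Since $P\geq1$,
its mass and second moment are at most $H^2=(s+1)B^2$. For $\bxi\in\Xi$,
\[
\int[\ip{\bxi}{\bx}]^2d\nu\leq4\psi(\bxi)+s\pi^2\leq5\ell^2 .
\]
Lemma \ref{lem:zonoid} with $b=0$ and $L=C\ell$ gives
$\vol\Xi\,\vol Z\lesssim B^s$.

By (\ref{eq:sym}) and $p_{i,\bu}\leq e^2$, we have
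$\bmu(\bu)-\bmu({\bf 0})\in e^2Z$. The set $Z$ also contains the ball of
radius $B$. So (\ref{eq:conc}) shows that $D=\bmu({\bf 0})+10Z$ has
probability at least $3/4$ for every $\bu$. Apply Lemma \ref{lem:pack} to
$c\delta^{-d}$ separated points of the unit ball. We get
$\delta^{-d}\lesssim\vol Z\,\vol\Xi\lesssim B^s$, which completes the
proof of (\ref{eq:two}). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:group}}\label{app:group}
For the lower bound we may assume $q\leq N^d$, since otherwise the claim
is the centralized bound. Localize as in Appendix \ref{app:spec}. Write
the characters of $\mathbb G$ as $e^{\mathrm i\ip{\xi}{x}}$, where $\xi$
ranges over the dual group and $\ip{\xi}{x}\in\R/2\pi\Z$. Define $w_i$,
$\psi$ and $\Phi_\xi$ as before, and let
$\Xi=\{\xi:\psi(\xi)\leq\ell^2\}$. This set contains $0$.

Outside $\Xi$ the Fourier coefficients of $y$ are at most $e^{-c\ell^2}$,
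by the argument for (\ref{eq:tail}). So each value of $y$ has probability
at most $2|\Xi|/q$. The proof of Lemma \ref{lem:pack}, with $D=\mathbb G$,
then gives $\delta^{-d}\lesssim|\Xi|$.

Lemma \ref{lem:tv} holds with the same proof. The Gaussian factor is
dropped, $D$ is any subset of $\mathbb G$, and
$g(\tau)=q^{-1}\sum_{y\in D}\sum_{\xi\in\Xi}
e^{-\mathrm i\ip{\xi}{y}}\varphi_\tau(\xi)$. Steps 1 and 2 of Lemma
\ref{lem:small} are unchanged. In Step 3 the translates lie in the dual
group, so $\delta^{-d}|\Xi|\lesssim q$. Combining the two bounds gives
$\delta^{-2d}\lesssim q$, that is, $R\gtrsim q^{-1/d}$.

For the upper bound in $\Z_q$, let $K^2=\min\{N,\ q^{1/d}/(4\ell^2)\}$. We
may assume $K\geq1$. Form the bits $b_{ij}$ of Appendix \ref{app:ach} for
all $j\leq d$, and send $x_i=\sum_jr^{j-1}b_{ij}$, where
$r=\lfloor q^{1/d}\rfloor$. With probability at least $1-Ce^{-c\ell^2}$,
every count $c_j$ is within $K\ell^2$ of $K^2F(\theta_j)$. The counts are
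then smaller than $r$, so they are the base-$r$ digits of $y$. Inverting
$F$ and clipping to $[-1,1]$ gives risk $\lesssim K^{-2}$.
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{gv} M. Gastpar and M. Vetterli, ``Power, spatio-temporal
bandwidth, and distortion in large sensor networks,'' \emph{IEEE J. Sel.
Areas Commun.}, vol.~23, 2005.
\bibitem{gastpar} M. Gastpar, ``Uncoded transmission is exactly optimal
for a simple Gaussian `sensor' network,'' \emph{IEEE Trans. Inf. Theory},
vol.~54, 2008.
\bibitem{xiao} J.-J. Xiao, S. Cui, Z.-Q. Luo, and A. J. Goldsmith,
``Linear coherent decentralized estimation,'' \emph{IEEE Trans. Signal
Process.}, vol.~56, 2008.
\bibitem{mergen} G. Mergen and L. Tong, ``Type based estimation over
multiaccess channels,'' \emph{IEEE Trans. Signal Process.}, vol.~54, 2006.
\bibitem{nazer} B. Nazer and M. Gastpar, ``Computation over
multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
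\bibitem{goldenbaum} M. Goldenbaum, H. Boche, and S. Sta\'nczak,
``Nomographic functions: Efficient computation in clustered Gaussian
sensor networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~14, 2015.
\bibitem{lee} C.-Z. Lee, L. P. Barnes, and A. \"Ozg\"ur, ``Over-the-air
statistical estimation,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~40,
2022.
\bibitem{bonawitz} K. Bonawitz \emph{et al.}, ``Practical secure
aggregation for privacy-preserving machine learning,'' in \emph{Proc. ACM
CCS}, 2017.
\bibitem{chen} W.-N. Chen, C. A. Choquette-Choo, P. Kairouz, and A. T.
Suresh, ``The fundamental price of secure aggregation in differentially
private federated learning,'' in \emph{Proc. ICML}, 2022.
\bibitem{motahari} A. S. Motahari, S. Oveis-Gharan, M.-A. Maddah-Ali, and
A. K. Khandani, ``Real interference alignment: Exploiting the potential of
single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
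\bibitem{halasz} G. Hal\'asz, ``Estimates for the concentration function
of combinatorial number theory and probability,'' \emph{Period. Math.
Hungar.}, vol.~8, 1977.
\bibitem{nguyen} H. Nguyen and V. Vu, ``Optimal inverse
Littlewood--Offord theorems,'' \emph{Adv. Math.}, vol.~226, 2011.
\bibitem{zhang} Y. Zhang, J. C. Duchi, M. I. Jordan, and M. J. Wainwright,
``Information-theoretic lower bounds for distributed statistical
estimation with communication constraints,'' in \emph{Proc. NIPS}, 2013.
\bibitem{nisan} N. Nisan and M. Szegedy, ``On the degree of Boolean
functions as real polynomials,'' \emph{Comput. Complexity}, vol.~4, 1994.
\bibitem{gromov} M. Gromov, ``Isoperimetry of waists and concentration of
maps,'' \emph{Geom. Funct. Anal.}, vol.~13, 2003.
\bibitem{klartag} B. Klartag, ``Convex geometry and waist inequalities,''
\emph{Geom. Funct. Anal.}, vol.~27, 2017.
\bibitem{schneider} R. Schneider, \emph{Convex Bodies: The
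Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.
\end{thebibliography}
\end{document}
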